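\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}
\begin{center}
{\bf The exact speed of hyperbolic Sinkhorn scaling and related topics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the exact asymptotics of the Hyperbolic Sinkhorn Iteration, with no assumption on the capacity: $k$ times the error at step $k$ converges to an explicit vector. This holds for all log-concave polynomials. For hyperbolic tuples of positive capacity we also find the optimal order of the number of iterations. For bipartite perfect matching, the Linial--Samorodnitsky--Wigderson test takes $\Theta(n^2)$ iterations in the worst case.
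\end{abstract}

\section{Introduction, Rates of convergence}

Let $p$ be an $e$-hyperbolic polynomial of degree $n$ with $p(e)=1$. Let ${\bf X}=(x_1,\dots,x_n)$ be $e$-nonnegative vectors of positive trace whose sum $\sigma$ is $e$-positive. Put
\[
Q(\alpha)=p\Big(\sum_i\alpha_ix_i\Big),\qquad
\Cp=\inf_{\alpha>0}\frac{Q(\alpha)}{\alpha_1\cdots\alpha_n},\qquad
DS({\bf X})=\sum_i(tr_\sigma(x_i)-1)^2 .
\]
Gurvits' Hyperbolic Sinkhorn Iteration ({\bf HSI}) repeatedly divides each $x_i$ by $tr_\sigma(x_i)$, where $\sigma$ is the current sum. Theorem 2.12 of \cite{G} says that $DS({\bf X}_k)\to0$ iff $\Cp>0$ iff $DS({\bf X}_k)\le1/n$ for some $k$. Positivity of $\Cp$ is the hyperbolic Edmonds--Rado condition. Our subject is the speed of this iteration.

The iteration depends only on $Q$, so we work more generally. Let $Q=\sum_{a\in\cA}c_a\alpha^a$, with all $c_a>0$, be homogeneous of degree $d$ in $m$ variables, all of which occur. Let $P$ be the convex hull of $\cA$. Fix a positive vector $r$ with $\sum r_i=d$. With coordinatewise operations, set
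\[
f(y)=\log Q(e^y),\quad \mu(y)=\nabla f(y),\quad y_0=0,\quad \mu_k=\mu(y_k),\quad y_{k+1}=y_k-\log(\mu_k/r).
\]
The {\em square case} is $m=d=n\ge2$, $r=\one$. There the iteration is {\bf HSI}, and we write $DS_k=\sum_i(\mu_{k,i}-1)^2$. For $Q=\prod_i(A\alpha)_i$ it is Sinkhorn's scaling of the matrix $A$. Repeating factors allows any rational row targets.

We call $Q$ {\em log-concave} if $\log Q$ is concave on the positive orthant. It is {\em Lorentzian} if all its nonzero partial derivatives, of all orders, are log-concave. It is {\em stable} if it has no zero with all coordinates in the open upper half-plane. Hyperbolic tuples give stable polynomials, and stable polynomials are Lorentzian.

Write $D(\mu\|r)=\sum\mu_i\log(\mu_i/r_i)$ and let $\beta$ minimize $D(\cdot\|r)$ on $P$. Then $\beta>0$, and $g=\log(\beta/r)$ satisfies
\begin{equation}\label{opt}
\ip g{a-\beta}\ge0\qquad(a\in\cA).
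\end{equation}
In the square case, $\beta=\one$ iff $\Cp>0$. We use
\[
\delta(y)=\tfrac12\|\mu(y)-\beta\|_1,\qquad \delta_k=\delta(y_k),\qquad
\Lambda=\log\frac{Q(\one)}{\min_a c_a},\qquad \ip uv_\beta=\sum\beta_iu_iv_i .
\]

\begin{example}\label{ex}
For $M\ge1$ let $Q_M=\alpha_1\prod_{j<n}(M\alpha_j+\alpha_{j+1})$, which comes from a bidiagonal matrix. It has $\Cp=1$ and $\Lambda=(n-1)\log(1+M)$. Put $b_j=M\alpha_j/(M\alpha_j+\alpha_{j+1})$ and $b_0=b_n=0$. Then $\mu_j=1+b_j-b_{j-1}$. This will be our extremal example.
\end{example}

Here is the closest earlier work.
\begin{description}
\item[Hyperbolic polynomials.] For integer coefficients and $\Cp>0$, Gurvits \cite{G2} reaches $DS\le1/n$ in $O(n\log Q(\one))$ steps. Gurvits and Leake \cite{GL} prove $\Cp\ge Q(\one)(1-\frac12\|\mu_0-\one\|_1)^n$ for stable $Q$ with $\|\mu_0-\one\|_1<2$. They also approximate $\Cp$ by scaling at rate $O(1/k)$. Their method is ``productization'', and they ask whether it extends to other log-concave classes.
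\item[Matrices.] When $r\in P$, Wang proved $\delta_k=O(k^{-1}\log k)$ \cite{W1} and then $O(1/k)$ \cite{W2}. The latter matches the order of a lower bound in \cite{QGU}. When $r\notin P$, the limit $\beta$ is described in \cite{GR,HHS}, and \cite{W3} gives the rate $O(k^{-1}\log k)$. He \cite{He} gives spectral bounds for exactly scalable matrices.
\item[Bipartite graphs.] Linial, Samorodnitsky and Wigderson \cite{LSW} decide perfect matching in $O(n^2\log n)$ steps. Hayashi, Hirai and Sakabe \cite{HHS} find all parametric Hall blockers in $O(n^6\log n)$ steps.
\end{description}

Let $F$ be the smallest face of $P$ containing $\beta$. Put $\cA_0=\cA\cap F$. Split the other exponents into $\cA_1$, where (\ref{opt}) is an equality, and $\cA_2$, where it is strict. Let $w$ minimize $\|w\|_\beta$ subject to
\begin{equation}\label{qp}
\ip w{a-\beta}=0\quad(a\in\cA_0),\qquad \ip w{a-\beta}\ge1\quad(a\in\cA_1).
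\end{equation}
This system is feasible because $F$ is a face. Its solution depends only on $\cA$ and $r$. For directed acyclic graphs such a vector is the weight grading of \cite{HKKP}, which gives the $\log t$ term of a gradient flow. It also resembles the maximum margin vector of \cite{Sou}.

\begin{theorem}\label{limit}
For every log-concave $Q$ and every $r$,
\[
\lim_{k\to\infty}k(\mu_{k,i}-\beta_i)=\beta_iw_i\qquad(1\le i\le m).
\]
If $w=0$, then $\mu_k\to\beta$ exponentially fast. In the square case, for Lorentzian $Q$ with $\Cp>0$,
\[
\lim_{k\to\infty}k^2DS_k=\sum_iw_i^2\le\frac{n(n^2-1)}{12},
\]
with equality for $Q_M$.
\end{theorem}

\begin{theorem}\label{count}
There is an absolute constant $C$ such that, for stable $Q$ in the square case:
\begin{enumerate}
\item If $\Cp>0$ and $0<\varepsilon\le\frac14$, then $\delta_k\le\varepsilon$ for all $k\ge8n\Lambda+1+12n^2/\varepsilon$. Both terms, $n\Lambda$ and $n^2/\varepsilon$, are of optimal order.
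\item Whatever the capacity, $\delta_k\le Cn(\Lambda+n\log n)/k$ for all $k\ge1$. Moreover $\delta_k\le24n^2/k$ for all $k\ge Cn^2(\Lambda+n\log n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{graphs}
Let $A$ be an $n\times n$ zero-one matrix with no zero row or column, and let $Q=\prod_i(A\alpha)_i$. For an absolute constant $C$:
\begin{enumerate}
\item For $k\ge Cn^2$, the graph of $A$ has a perfect matching iff $DS_k\le1/n$. The order $n^2$ is optimal.
\item For $k\ge Cn^{7/2}$, sorting $\mu_k$ finds all parametric Hall blockers. That is, for every $\lambda$, some initial segment minimizes $|\Gamma(S)|-\lambda|S|$, where $\Gamma(S)$ is the set of rows meeting the columns in $S$.
\end{enumerate}
\end{corollary}

Section 5 extends part 1 of Theorem \ref{count} to Lorentzian polynomials, with a logarithmic loss.

We use three known facts. Let $\xi$ be the random exponent with law $\nu_y(a)=c_ae^{\ip ay}/Q(e^y)$. Write $\xi(S)=\sum_{i\in S}\xi_i$ and $\rk(S)=\max_{a\in\cA}a(S)$.
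\begin{description}
\item[Fact 1.] The mean and covariance of $\xi$ are $\mu(y)$ and $\nabla^2f(y)$. The map $\mu$ depends only on the projection of $y$ to the linear space parallel to $P$. It maps that space diffeomorphically onto the relative interior of $P$.
\item[Fact 2] \cite{BH,Fuj}. Lorentzian polynomials are closed under products and nonnegative linear substitutions. For Lorentzian $Q$, the function $\rk$ is submodular and $P=\{\mu:\mu(S)\le\rk(S)\ \forall S,\ \sum\mu_i=d\}$. On any chain of sets, some exponent attains $\rk$ on all of them. A maximizer of $\ip z\cdot$ on $P$ attains $\rk$ on the upper level sets of $z$.
\item[Fact 3] \cite{BBL}. For stable $Q$, $\Cov(\xi_i,\xi_j)\le0$ when $i\ne j$, and $\xi(S)$ is distributed as a sum of $\rk(S)$ independent Bernoulli variables.
\end{description}
We also use that an integer variable whose mean is at distance $x\le1$ from some integer has variance at least $x(1-x)$.

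\section{Inequalities for one step, Limit of the rescaled error}

In this section $Q$ is log-concave, and the constants $c>0$ and those in $O(\cdot)$ may depend on $Q$ and $r$. Define
\[
G(y)=f(y)-\ip\beta y-\inf_u\big(f(u)-\ip\beta u\big),\qquad G_k=G(y_k),\qquad E_k=D(\mu_k\|r)-D(\beta\|r).
\]
Since $\beta\in P$, the infimum is at least $\log\min c_a$. So $G_0\le\Lambda$. Also
\begin{equation}\label{E}
E_k=D(\mu_k\|\beta)+\ip g{\mu_k-\beta}\ge D(\mu_k\|\beta).
\end{equation}
The first lemma adapts the mirror descent analysis of matrix scaling \cite{Leg,GN}. It uses log-concavity in the form known as entropic independence \cite{AJ}.

\begin{lemma}\label{step}
We have $E_{k+1}\le E_k$ and $G_k-G_{k+1}\ge E_{k+1}+D(\beta\|\mu_k)$. Hence, for $k>j$,
\begin{equation}\label{basic}
\frac{2\delta_k^2}d\le E_k\le\frac{G_j}{k-j}.
\end{equation}
\end{lemma}
\begin{proof}
A homogeneous log-concave $Q$ has $Q^{1/d}$ concave. Its tangent plane gives
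\[
f(y+h)\le f(y)+d\log\big(\ip{\mu(y)}{e^h}/d\big).
\]
With $h=\log(\mu_{k+1}/\mu_k)$ we get $f(y_k+h)\le f(y_k)$. Convexity of $f$ at $y_{k+1}$ gives $f(y_k+h)\ge f(y_{k+1})+D(\mu_{k+1}\|r)$. Using also convexity at $y_k$,
\[
D(\mu_{k+1}\|r)\le f(y_k)-f(y_{k+1})\le D(\mu_k\|r).
\]
Since $\ip\beta{y_k-y_{k+1}}=D(\beta\|r)-D(\beta\|\mu_k)$, both claims follow. Summing them and applying Pinsker's inequality to (\ref{E}) gives (\ref{basic}).
\end{proof}

Next we separate the face from its complement, as \cite{W2} does for matrices.

\begin{lemma}\label{local}
Let $\pi(y)=\nu_y(\cA_1\cup\cA_2)$. As $\delta(y)\to0$,
\[
\pi(y)=O(\delta(y)),\qquad G(y)=\pi(y)+O(\delta(y)^2),\qquad \ip y{a-\beta}=O(1)\quad(a\in\cA_0).
\]
\end{lemma}
\begin{proof}
Take an affine function that vanishes on $F$ and is at least $1$ on $\cA_1\cup\cA_2$. Its value at $\mu(y)$ is at least $\pi(y)$, which gives the first claim.

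Put $f_0(y)=\log\sum_{a\in\cA_0}c_ae^{\ip{a-\beta}y}$. Then $f(y)-\ip\beta y=f_0(y)-\log(1-\pi(y))$. Moving $y$ against the gradient of the affine function fixes $f_0$ and sends $\pi$ to zero. So $G=f_0-\inf f_0-\log(1-\pi)$.

Now $\nabla f_0(y)=\mu(y)-\beta+O(\pi(y))=O(\delta(y))$, and $\beta$ lies in the relative interior of $F$. By Fact 1 applied to $F$, the projection of $y$ to the space parallel to $F$ is within $O(\delta(y))$ of the minimizer of $f_0$ on that space. The other two claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Put
\[
h_k=\log(\mu_k/\beta),\qquad s_k=\|h_k\|_\beta,\qquad z_k=y_k+kg=-\sum_{j<k}h_j .
\]
By (\ref{basic}), $s_k\to0$. Both $D(\mu_k\|\beta)$ and $D(\beta\|\mu_k)$ equal $s_k^2/2+O(s_k^3)$. The two lemmas give $G_k-G_{k+1}\ge cG_k^2$, so $G_k=O(1/k)$. Then (\ref{basic}) with $j=\lfloor k/2\rfloor$ gives $s_k=O(1/k)$, and so $z_k=O(\log k)$.

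Since $G_k$ is bounded,
\begin{equation}\label{nu}
\log\nu_{y_k}(a)=\ip{z_k}{a-\beta}-k\ip g{a-\beta}+O(1).
\end{equation}
Thus $\nu_{y_k}(\cA_2)=O(e^{-ck})$.

If $w=0$, then $\cA_1$ is empty and $G_k=O(s_k^2+e^{-ck})$. Together with $G_k-G_{k+1}\ge cs_k^2$, this forces $G_k$ and $s_k$ to decay exponentially.

In general, (\ref{qp}) and the two lemmas give
\begin{align}
\ip w{h_k}_\beta&=\sum_a\nu_{y_k}(a)\ip w{a-\beta}+O(k^{-2})\ge G_k-O(k^{-2}),\label{one}\\
G_k-G_{k+1}&\ge\tfrac12(s_k^2+s_{k+1}^2)-O(k^{-3}).\label{two}
\end{align}
Multiply (\ref{two}) by $k$, sum by parts, and apply (\ref{one}):
\begin{equation}\label{up}
\sum_{j=1}^kjs_j^2\le\sum_{j=1}^kG_j+O(1)\le\sum_{j=1}^k\ip w{h_j}_\beta+O(1).
\end{equation}

The optimality conditions for (\ref{qp}) read $(\beta_iw_i)_i=\sum_{a\in\cA_0\cup\cA_1}\lambda_a(a-\beta)$, where $\lambda_a\ge0$ on $\cA_1$ and $\sum_{a\in\cA_1}\lambda_a=\|w\|_\beta^2$. By Lemma \ref{local} and (\ref{nu}), $\ip{z_k}{a-\beta}$ is $O(1)$ on $\cA_0$ and at most $-\log k+O(1)$ on $\cA_1$. Therefore
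\begin{equation}\label{down}
\|w\|_\beta^2\sum_{j=1}^k\frac1j\le-\ip w{z_{k+1}}_\beta+O(1)=\sum_{j=1}^k\ip w{h_j}_\beta+O(1).
\end{equation}
Adding (\ref{up}) and (\ref{down}) completes a square:
\[
\sum_{j\ge1}\frac1j\,\|jh_j-w\|_\beta^2<\infty .
\]
So for each $\eta\in(0,1)$ and all large $k$, both intervals $[(1-\eta)k,k]$ and $[k,(1+\eta)k]$ contain a $j$ with $\|jh_j-w\|_\beta\le\eta$. By (\ref{E}), the nonincreasing sequence $E_k$ equals $s_k^2/2+O(k^{-3})$. Hence $ks_k\to\|w\|_\beta$.

Summing (\ref{two}) from $k$ to infinity now gives $\liminf kG_k\ge\|w\|_\beta^2$. By (\ref{one}), $\liminf\ip w{kh_k}_\beta\ge\|w\|_\beta^2$. Thus $kh_k\to w$, which is the first assertion.

Finally take the Lorentzian square case with $\beta=\one$. The sets with $\rk(S)=|S|$ are closed under union and intersection. Take a maximal chain $(S_j)$ of them. By maximality, every such set is a union of differences $S_j\setminus S_{j-1}$. So $F$ is cut out of $P$ by the equations $\mu(S_j)=|S_j|$.

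It follows by integrality that $w'=-\sum_j\one_{S_j}$ satisfies (\ref{qp}). So does $w'$ minus its mean. The sorted coordinates of $w'$ have gaps $0$ or $1$, and hence
\[
\sum_i w_i^2\le\frac1n\sum_{i<j}(w'_i-w'_j)^2\le\frac1n\sum_{i<j}(j-i)^2=\frac{n(n^2-1)}{12}.
\]
For $Q_M$, system (\ref{qp}) says that $w_j-w_{j+1}\ge1$ for all $j$. Thus $w=\rho$, where $\rho_j=\frac{n+1}2-j$, and equality holds.
\end{proof}

\section{Inequalities for capacity, Number of iterations}

From now on we are in the square case and all implied constants are absolute. Let $\theta=1$ if $Q$ is stable, and $\theta=n$ if $Q$ is only Lorentzian. Every vector has a {\em level decomposition} $z=c\one+\sum_ju_j\one_{S_j}$, with $u_j>0$ and a chain of at most $n-1$ proper nonempty sets $S_j$.

\begin{lemma}\label{var}
Under every $\nu_y$, \ $\Var\ip z\xi\ge\theta^{-1}\sum_ju_j^2\Var\xi(S_j)$.
\end{lemma}
\begin{proof}
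If $Q$ is stable and $S\subset T$, then $\Cov(\xi(S),\xi(T))=-\Cov(\xi(S),\xi(T^c))\ge0$ by Fact 3. This proves the stable case, in any degree.

For Lorentzian $Q$ we use the local-to-global argument of \cite{ALOV}. Scale so that $y=0$. Let $\Sigma$ be the covariance and put $V(Q)=z^T\Sigma z$. Log-concavity says that $\Sigma\preceq{\rm diag}(\mu)$.

Remove from the multiset $\xi$ one of its $n$ elements at random. It is $i$ with probability $\mu_i/n$, and the remainder then has the law given by $\partial_iQ$. The conditional mean of $\ip z\xi$ is $\ip z\mu+(\Sigma z)_i/\mu_i$. Its variance is $\frac1n\sum_i(\Sigma z)_i^2/\mu_i\le V(Q)/n$. Hence
\[
V(Q)\ge{\bf E}\,V(\partial_iQ)\ge(1-1/n)V(Q).
\]
Repeating this down to degree one gives a random linear form $L$ with $V(Q)\ge{\bf E}\,V(L)\ge V(Q)/n$ for every $z$. Apply the left inequality to $z$, the stable case to $L$, and the right inequality to each $\one_{S_j}$.
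\end{proof}

By (\ref{opt}) and Fact 2, the lower level sets $T_1\subset T_2\subset\cdots$ of $\beta$ satisfy $\beta(T_j)=\rk(T_j)$. Put $T_0=\emptyset$. On each block $B=T_j\setminus T_{j-1}$, the vector $\beta$ is constant and equals a positive integer divided by $|B|$. In particular $\min\beta_i\ge1/n$.

For stable $Q$, case (a) of the next proposition is the inequality of \cite{GL}, which has $n$ in place of $n-1$.

\begin{proposition}\label{cap}
Let $\delta=\delta(y)$. Suppose that (a) $Q$ is Lorentzian, $\Cp>0$ and $\delta<1$, or (b) $Q$ is stable and $\delta\le1/(7n)$. Then
\[
G(y)\le\theta(n-1)\log\frac1{1-\delta}.
\]
\end{proposition}
\begin{proof}
Put $v=\mu(y)-\beta$, so that $|v(S)|\le\delta$ for all $S$. By Fact 1 there is a smooth path $y(t)$, $0<t\le1$, ending at $y$, with $\mu(y(t))=\beta+tv$. We claim that at $y(t)$
\begin{equation}\label{cut}
\Var\xi(S)\ge t(1-t\delta)|v(S)|\qquad\text{for all }S.
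\end{equation}
This is clear if $\beta(S)$ is an integer, which settles case (a).

In case (b), suppose $\beta(S)$ is not an integer. Then for some block $B=T_j\setminus T_{j-1}$, the number $\beta(S\cap B)$ is at distance at least $1/n$ from the integers. So $\Var\xi(S\cap B)\ge(1/n-\delta)/2$. By Fact 3, $S\mapsto\Var\xi(S)$ is the cut function of the graph with nonnegative weights $-\Cov(\xi_i,\xi_l)$. Fact 3 also gives $\Var\xi(T_j)\le\rk(T_j)-{\bf E}\,\xi(T_j)\le\delta$, and likewise for $T_{j-1}$. Every edge leaving $S\cap B$ is cut by $S$, $T_j$ or $T_{j-1}$. Therefore $\Var\xi(S)\ge(1/n-\delta)/2-2\delta\ge\delta$, which proves (\ref{cut}).

Take the level decomposition of $\dot y(t)$. Since $\nabla^2f\,\dot y=v$, we have $R:=\Var\ip{\dot y}\xi=\ip v{\dot y}=\sum_ju_jv(S_j)$. By Cauchy--Schwarz, (\ref{cut}) and Lemma \ref{var},
\[
R^2\le\sum_ju_j^2|v(S_j)|\cdot\sum_j|v(S_j)|\le\frac{\theta R}{t(1-t\delta)}\,(n-1)\delta .
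\]
Hence $\frac d{dt}G(y(t))=tR\le\theta(n-1)\delta/(1-t\delta)$. By Lemma \ref{local}, $G(y(t))\to0$ as $t\to0$. Integrating finishes the proof.
\end{proof}

\begin{lemma}\label{halve}
Let $0<\varepsilon\le\eta_0\le1\le H$. Suppose that, for each $\eta\in[\varepsilon,\eta_0]$, $\delta(y)\le\eta$ implies $G(y)\le H\eta$. If $\delta_j\le\eta_0$, then $\delta_k\le\varepsilon$ for all $k\ge j+6nH/\varepsilon$.
\end{lemma}
\begin{proof}
If $\delta_j\le\eta$, then (\ref{basic}) gives $\delta_k\le\eta/2$ for all $k\ge j+\lceil2nH/\eta\rceil$. Apply this to $\eta=\eta_0,\eta_0/2,\dots$ as long as $\eta\ge\varepsilon$, and sum the geometric series.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{count}, part 1]
By (\ref{basic}), $\delta_j\le1/4$ for $j=\lfloor8n\Lambda\rfloor+1$. By Proposition \ref{cap}(a), Lemma \ref{halve} applies with $\eta_0=1/4$ and $H=2n$.
\end{proof}

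\subsection{Scaling with zero capacity}

Here we need a faster way to reach the range of Proposition \ref{cap}(b). We compare the iterates with a short vector that nearly minimizes $G$.

\begin{lemma}\label{euclid}
Let $Q$ be log-concave and $b=\min\beta_i$. For every vector $u$ and every $k\ge1$,
\[
G_k\le2G(u)+\frac{\|u\|_\beta^2+2\Lambda+8\Lambda^2/b}k .
\]
\end{lemma}
\begin{proof}
Put $q_j=y_j+jg-u$, so that $q_{j+1}=q_j-h_j$. Let $K=\max_{j\le k}\|q_j\|_\infty$. By (\ref{opt}), $G$ does not increase in the direction $-g$. Convexity therefore gives
\[
\ip{q_j}{\mu_j-\beta}\ge G_j-G(u-jg)\ge G_j-G(u).
\]
Let $\kappa(t)=e^t-1-t$. Then $t^2\le(2+|t|)\kappa(t)$ and $\sum_i\beta_i\kappa(h_{j,i})=D(\beta\|\mu_j)$. Also $\|h_j\|_\infty\le2K$ for $j<k$. Consequently
\begin{align*}
\|q_{j+1}\|_\beta^2-\|q_j\|_\beta^2
&=-2\ip{q_j}{\mu_j-\beta}+\sum_i\beta_i\big(h_{j,i}^2+2q_{j,i}\kappa(h_{j,i})\big)\\
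&\le-2G_j+2G(u)+(2+4K)D(\beta\|\mu_j).
\end{align*}
Lemma \ref{step} gives $\sum_jD(\beta\|\mu_j)\le\Lambda$, and we have $4K\Lambda\le bK^2/2+8\Lambda^2/b$. So for all $j\le k$,
\[
\|q_j\|_\beta^2+2\sum_{l<j}G_l\le W+bK^2/2,\qquad W=\|u\|_\beta^2+2kG(u)+2\Lambda+8\Lambda^2/b .
\]
The index $j$ attaining $K$ yields $bK^2/2\le W$. The index $j=k$ then yields $kG_k\le W$.
\end{proof}

Write $\osc y=\max y_i-\min y_i$ and $\phi(\varepsilon)=\min_y\big(G(y)+\varepsilon\osc y\big)$.

\begin{lemma}\label{short}
Let $0<\varepsilon\le1$. For stable $Q$ we have $\phi(\varepsilon)\le\varepsilon(2\Lambda+n\log(e/\varepsilon))$. For $Q=\prod_i(A\alpha)_i$ with $A$ a zero-one matrix, $\phi(\varepsilon)\le2n\sqrt\varepsilon$.
\end{lemma}
\begin{proof}
The minimum is attained, since $G\ge0$ and $G$ is invariant under adding constants. Let $y=c\one+\sum u_j\one_{S_j}$ be a minimizer. The function $\phi$ is concave, $\phi(0+)=0$, and $\osc y$ is a supergradient at $\varepsilon$. So it suffices to show that $\osc y\le2\Lambda+n\log(1/\varepsilon)$, respectively $\osc y\le n/\sqrt\varepsilon$, and integrate.

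Lowering $y$ slightly on $S_j$ cannot decrease the objective. Hence
\begin{equation}\label{slack}
\rk(S_j)-\mu(y)(S_j)\ge\beta(S_j)-\mu(y)(S_j)\ge\varepsilon .
\end{equation}
Put $L=\log(1/\varepsilon)$ and $\psi(t)=\rk(S_j)-\mu(y-t\one_{S_j})(S_j)$. Then $\psi'=\Var\xi(S_j)\ge\psi(1-\psi)$, and so $\psi(L)\ge1/2$.

Let $y'=\sum(u_j-L)_+\one_{S_j}$. Nested sets have nonnegative covariance, so lowering the other gaps can only decrease $\mu(S_j)$. Thus $\rk(S_j)-\mu(y')(S_j)\ge1/2$ whenever $u_j>L$. Take an exponent $a$ attaining $\rk$ on the whole chain. Then
\[
\log c_a+\ip{y'}a\le f(y')\le f(0)+\ip{y'}{\mu(y')}.
\]
This gives $\frac12\sum(u_j-L)_+\le\Lambda$, which is the first bound.

For a zero-one matrix put $\tau_i=\max\{y_l:A_{il}=1\}$. For $S=\{l:y_l>t\}$, the left side of (\ref{slack}) is the total mass that the normalized rows meeting $S$ place outside $S$. So for almost every $t\in(\min y,\max y)$,
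\[
\varepsilon\le\sum_{i:\tau_i>t}e^{t-\tau_i}\cdot\sum_{l:y_l<t}e^{y_l-t}.
\]
Each factor has integral $n$ over the real line. Cauchy--Schwarz gives $\sqrt\varepsilon\,\osc y\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}, part 2]
Put $R=\Lambda+n\log n$. Lemma \ref{short} with $\varepsilon=1/n$ gives $u$ with $G(u)=O(R/n)$ and $\osc u=O(R)$. After a shift, $\|u\|_\beta^2=O(nR^2)$. Since $b\ge1/n$, Lemma \ref{euclid} and (\ref{basic}) give
\[
G_k=O(R/n+nR^2/k),\qquad\delta_k^2=O(R/k+n^2R^2/k^2).
\]
Let $k_0=\lceil C_1n^2R\rceil$ with $C_1$ a large absolute constant. Then $\delta_{k_0}\le1/(7n)$, and $\delta_k=O(nR/k)$ for $k\le2k_0$.

For $k\ge2k_0$, use Proposition \ref{cap}(b) and Lemma \ref{halve} with $H=2n$ and $\varepsilon=24n^2/k\le\eta_0=1/(7n)$. This gives $\delta_k\le24n^2/k$, which is also $O(nR/k)$.
\end{proof}

\section{Bidiagonal matrices and bipartite graphs}

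For $Q_M$, Theorem \ref{limit} gives $k\delta_k\to\frac12\|\rho\|_1=\frac12\lfloor n^2/4\rfloor$. So the term $n^2/\varepsilon$ in Theorem \ref{count} is needed. The next proposition shows that $n\Lambda$ is needed too, and that the iteration bound of \cite{G2} is of optimal order.

\begin{proposition}\label{lower}
There is an absolute $c>0$ such that, for all large $n$ and all $M\ge1$, the polynomial $Q_M$ has $\delta_k>1/4$ and $DS_k>1/n$ whenever $k\le cn\Lambda$.
\end{proposition}
\begin{proof}
In the notation of Example \ref{ex}, $G=-\sum_j\log(1-b_j)$ and $b_j=\sum_{i\le j}(\mu_i-1)\le\delta$. If $\delta\le1/4$, then $G<n/2$. If $DS\le1/n$, then $\delta\le1/2$ and $\sum b_j=\ip\rho{\mu-\one}\le n/\sqrt{12}$. So $G\le2n\log2/\sqrt{12}<n/2$ again. It suffices to show that $G_k>n/2$.

The map $T(y)=y-\log\mu(y)$ commutes with adding constants. It also preserves coordinatewise order, since $e^{-T(y)_i}=\sum_lA_{li}/(A\alpha)_l$ for the bidiagonal matrix $A$.

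Put $\ell=\log(1+M)$, $\bar b=M/(1+M)$ and $L=\lfloor n/50\rfloor$. Define a vector $v$ by $v_1=0$ and $b_j(v)=\bar b\min(1,(n-j)/L)$. Then $v_{j+1}-v_j$ vanishes for $n-j\ge L$, and otherwise lies in $[0,\ell+\log\frac L{n-j}]$. So $0\le v\le L(\ell+1)$. Moreover $\mu(v)\ge1-1/L$, which gives $T(v)\le v+2/L$. By induction,
\[
y_k\le L(\ell+1)+2k/L .
\]
In the same way, the vector with $v_n=0$ and $b_j(v)=\bar b\min(1,j/L)$ gives $y_k\ge-L(\ell+1)-k/L$.

By convexity of $G$ at $0$, and since $\ell\ge\log2$,
\[
G_k\ge G_0-\bar b\,(y_{k,n}-y_{k,1})\ge(n-1)\ell-5L\ell-3k/L .
\]
For $k\le cn\Lambda$, with $c$ small and $n$ large, this is at least $0.8\,n\ell>n/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
Here $\Lambda\le n\log n$ and $\rk(S)=|\Gamma(S)|$. The inequality $x\log(x/x')-x+x'\ge(x-x')^2/(2\max(x,x'))$ shows that, if $E_k<1/4$, then $\mu_{k,i}\le2\max(1,\beta_i)$ and
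\begin{equation}\label{chi}
\sum_i\frac{(\mu_{k,i}-\beta_i)^2}{\max(1,\beta_i)}\le4E_k .
\end{equation}

1. If there is no perfect matching, then $\mu_k(S)\le|S|-1$ for some $S$, so $DS_k\ge4/n$ for all $k$. Otherwise $\beta=\one$. Lemma \ref{short} with $\varepsilon=1$ gives $u$ with $G(u)+\osc u\le2n$. Lemma \ref{euclid} then gives $G_{n^2}=O(n)$. By (\ref{basic}) and (\ref{chi}), $DS_k\le1/n$ for $k\ge Cn^2$. Proposition \ref{lower} with $M=1$ proves optimality.

2. For $k\ge Cn^{7/2}$, Theorem \ref{count} and Proposition \ref{cap}(b) give $G_{\lfloor k/2\rfloor}=O(n^3/k)$. So $E_k=O(n^3/k^2)<1/(16n^4)$. By (\ref{chi}),
\[
|\mu_{k,i}-\beta_i|<\max(1,\beta_i)/(2n^2).
\]
Each $\beta_i$ is a fraction with numerator and denominator at most $n$. So distinct values $\beta_i,\beta_l$ differ by at least $\max(1,\beta_i)\max(1,\beta_l)/n^2$. Hence every $T_j$ is an initial segment of the sorted vector $\mu_k$. Finally $\rk(S)-\lambda|S|\ge\sum_{i\in S}(\beta_i-\lambda)$. The set $\{i:\beta_i<\lambda\}$ is one of the $T_j$. It minimizes the right side and gives equality.
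\end{proof}

\section{More on the capacity of Lorentzian polynomials}

The productization theorem of \cite{GL} concerns a stable $Q$ and a positive point. It provides a product of nonnegative linear forms that has the same value and gradient as $Q$ at $\one$, and the same value at that point. This fails for Lorentzian polynomials.

\begin{example}
Let $Q=\frac1{13}\,y\big(3(x+y)(z+y)+y^2\big)$. Its first derivatives are proportional to $y(y+z)$, $(x+2y)(z+2y)$ and $y(x+y)$. Its support is that of $y(x+y)(z+y)$. By the criterion of \cite{BH} (M-convex support and Lorentzian quadratic derivatives), it is Lorentzian.

We have $Q(\one)=1$, $\partial_xQ(\one)=\partial_zQ(\one)=6/13$, and $Q(2,1,0)=130/169$. Take any product of nonnegative linear forms with the same value and gradient at $\one$. Normalize each form to equal $1$ at $\one$, and let $s_i,t_i$ be the coefficients of $x,z$. Its value at $(2,1,0)$ is
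\[
\prod(1+s_i-t_i)\ge\prod(1+s_i)\prod(1-t_i)\ge\Big(1+\frac6{13}\Big)\Big(1-\frac6{13}\Big)=\frac{133}{169}.
\]
By continuity, productization also fails at nearby positive points.
\end{example}

Nevertheless the capacity inequality survives, up to a logarithm in the exponent.

\begin{theorem}\label{lor}
Let $Q$ be Lorentzian, in the square case, with $Q(\one)=1$. Put $\tau=\frac12\|\nabla Q(\one)-\one\|_1$.
\begin{enumerate}
\item If $\tau<1$, then $\Cp\ge(1-\tau)^{n(n-1)}$.
\item If $\tau\le1/(2N)$ for a positive integer $N$, then $\Cp\ge(e^3N)^{-n/N}$.
\item If $\Cp>0$ and $0<\varepsilon\le\frac14$, then $\delta_k\le\varepsilon$ for all $k\ge C\big(n\Lambda+\frac{n^2}\varepsilon\min(n,\log\frac1\varepsilon)\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. We have $\rk(S)\ge\mu_0(S)>|S|-1$ for all $S$. So $\one\in P$ and $\Cp>0$. Now apply Proposition \ref{cap}(a) at $y=0$.

2. We use the following inequality of Gurvits \cite[Corollary 3.6]{G3}. Let $V$ be a polynomial in $n$ variables with nonnegative coefficients, all of whose nonzero derivatives are log-concave on the positive orthant. Then the coefficient of $\prod\alpha_i^N$ in $V$ is at least
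\[
\gamma\inf_{\alpha>0}\frac{V(\alpha)}{\prod\alpha_i^N},\qquad\text{where }\gamma=\Big(\frac{N^Ne^{-N}}{N!}\Big)^n\ge(e\sqrt N)^{-n}.
\]
Let $v^+$ and $v^-$ be the positive and negative parts of $\nabla Q(\one)-\one$. Define
\[
U(\alpha,s,t)=\Big((1-\tau)s+\sum_iv_i^-\alpha_i\Big)\,
Q\Big(\frac{\alpha_1+v_1^+t}{1+v_1^+},\dots,\frac{\alpha_n+v_n^+t}{1+v_n^+}\Big).
\]
By Fact 2, $U^N$ is Lorentzian. At the all-ones point, $U=1$ and $\nabla U=(1,\dots,1,1-\tau,\tau)$. The weighted AM--GM inequality gives $U\ge s^{1-\tau}t^\tau\prod\alpha_i$.

Let $u(s,t)$ be the coefficient of $\prod\alpha_i^N$ in $U^N$, and put $u_0=u(1,0)$. Note that $u(1,1)\le1$. For $0<t\le1$, Gurvits' inequality gives
\[
u_0+t\ge u(1,t)\ge\gamma t^{N\tau}\ge\gamma\sqrt t .
\]
Taking $t=\gamma^2/4$ yields $u_0\ge\gamma^2/4\ge(e^3N)^{-n}$.

On the other hand, $u$ is homogeneous of degree $N$, so $u_0$ is its coefficient of $s^N$. It is therefore at most the coefficient of $\prod\alpha_i^N$ in $Q^N$, which is at most $\Cp^N$.

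3. Let $\delta(y)\le\eta$ with $\eta\in[\varepsilon,1/4]$. Proposition \ref{cap}(a) gives $G(y)\le2n^2\eta$. Part 2, applied to $Q(e^y\alpha)/Q(e^y)$ with $N=\lfloor1/(2\eta)\rfloor$, gives $G(y)\le4n\eta(3+\log\frac1\varepsilon)$. Conclude by (\ref{basic}) and Lemma \ref{halve}, as in the stable case.
\end{proof}

Two logarithms remain that we could neither remove nor show to be necessary.
\begin{description}
\item[Question 1.] Is $\Cp\ge(1-\tau)^{Cn}$ for Lorentzian $Q$, perhaps even with exponent $n-1$? This would remove the factor $\min(n,\log\frac1\varepsilon)$ from Theorem \ref{lor}. Theorem \ref{limit} shows that there is no loss as $k\to\infty$.
\item[Question 2.] Can $n\log n$ be replaced by $n$ in part 2 of Theorem \ref{count}?
\end{description}

\end{document}
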